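\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}

\title{One extra coordinate suffices to express an observer\\ in preferred coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a nonlinear system with $n$ states, the general existence theorems give observers with $2n+1$ states or more, from which the estimate must be recovered by inverting a map.

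We show that $n+1$ states are enough, and that they can be the given coordinates together with one scalar which converges to zero. On a compact invariant set, a real analytic system which has an exponential observer of some dimension has a smooth, time-invariant, globally exponentially convergent observer of this form. The same holds for smooth differentially observable systems. The number of outputs is arbitrary, and no topological or convexity assumption is made.

For every $n$, there are polynomial systems which need the extra coordinate. We characterize the systems which do not need it by a Lyapunov condition analogous to Artstein's condition for stabilization.
\end{abstract}

\section{Introduction}

\subsection{Context}

An observer is simplest to use when its state is the estimate. For a detectable linear system this is achieved by a copy of the dynamics with an output injection. For a nonlinear system with $n$ states, the two designs available in general are high gain observers \cite{GK} and nonlinear Luenberger observers \cite{KK,AP,BABS}, and neither has this form. They estimate the image of the state by an injective map, which then has to be inverted on line. Their general existence theorems use $2n+1$ states or more.

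As an illustration, take the Duffing oscillator with the measurement
\begin{equation}\label{duffing}
\dot x_1=x_2,\qquad \dot x_2=x_1-x_1^3,\qquad y=\cE(x)+\frac{x_1}{8},\qquad
\cE(x)=\frac{x_2^2}{2}-\frac{x_1^2}{2}+\frac{x_1^4}{4},
\end{equation}
on the invariant disc $\{\cE\le1\}$. The general theory offers a filter of dimension five followed by an inversion. We shall see that there is a globally convergent observer with state $(\hat x_1,\hat x_2,\hat w)\in\R^3$, and that there is none with state $(\hat x_1,\hat x_2)$.

Two lines of work aim at removing the inversion. The first changes the coordinates of an existing observer. It was proposed in \cite{AEP} and developed by Bernard, Andrieu and Praly \cite{BAP}, whose paper is our starting point. They append coordinates $w$ to $x$, turn the injective map into a diffeomorphism onto the state space of the observer, and pull the dynamics back. This preserves the behavior of the observer. However, its dimension is kept or increased, and topological conditions such as contractibility are required. Bernard and Marconi \cite{BM} obtain global convergence by allowing resets, at which an approximate inverse is computed.

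The second line looks directly for an observer $\dot{\hat x}=F(\hat x,y)$, using a Lyapunov function of the pair $(x,\hat x)$ \cite{Tsi,SW,SP1,SP3}. The necessary conditions found in this way express detectability. To obtain more than local convergence, the sufficient conditions add a geometric requirement, such as geodesic convexity of the level sets of the output. It provides one correction which is a descent direction for all the states compatible with the measurement.

These works leave two questions. How many extra coordinates does a detectable system need? When does it need none? We answer both, for analytic systems and for differentially observable ones. Unlike \cite{BAP}, we build a new observer and do not preserve the dynamics of a given one.

Several known ideas enter the proofs. Fictitious outputs are used in \cite{BAP}, and our local gain is the one of \cite{SP2}. We read derivatives of the output with modulating functions \cite{Shi}, and we combine the readings by commutators, as in ensemble control \cite{ABS}. The obstruction of Section~\ref{sec:sharp} is a degree argument in the spirit of Brockett's \cite{Bro}. In stabilization, such obstructions can be removed by making the feedback depend on time \cite{Cor}. Our observers are time-invariant, and the output takes over part of the role of time.

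\subsection{Problem statement}

Consider the system
\begin{equation}\label{sys}
\dot x=f(x),\qquad y=h(x),\qquad x\in\R^n,\ y\in\R^p,
\end{equation}
where $f$ and $h$ are smooth, meaning $C^\infty$. Let $A$ be a nonempty compact set which is invariant in both time directions. Only the values of $f$ and $h$ near $A$ matter. We therefore cut them off outside a neighborhood of $A$, so that they have compact support, and write $X(x,t)$ for the flow. We put
\[
H_N=(h,L_fh,\dots,L_f^{N-1}h).
\]
The letter $C$ denotes positive constants which may change from line to line.

\medskip\noindent
\textbf{Assumption $\mathbb F$} (Finite order). \emph{There is an integer $N$ such that any two points of $A$ with the same image by $H_N$ have the same output for all $t\le0$.}

\begin{remark}\label{rem:analytic}
Assumption $\mathbb F$ holds if $H_N$ is injective on $A$ for some $N$. It also holds whenever $f$ and $h$ are real analytic near $A$. Indeed, let $e_k(x,z)=L_f^kh(z)-L_f^kh(x)$. The ring of analytic germs is Noetherian. So, near any point of $A\times A$, the components of some $e_N$ are combinations of those of $e_0,\dots,e_{N-1}$, with analytic coefficients. Differentiating along $(f,f)$ shows the same for all $e_k$ on the same neighborhood. By compactness one $N$ works on $A\times A$, and analytic outputs with the same Taylor series coincide.
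\end{remark}

\begin{definition}\label{def:obs}
A smooth map $F:\R^n\times\R^p\to\R^n$ is a \emph{full-order observer with rate} $\lambda>0$ if:
\begin{itemize}
\item[(O1)] $F(z,h(z))=f(z)$ for all $z$ in a neighborhood of $A$;
\item[(O2)] for some $\Lambda>0$, the map $(z,y)\mapsto F(z,y)+\Lambda z$ has compact support;
\item[(O3)] there is $C$ such that, for all $x\in A$, all solutions of $\dot z=F(z,h(X(x,t)))$ satisfy
\[
|z(t)-X(x,t)|\le Ce^{-\lambda t}|z(0)-x|\qquad\forall t\ge0 .
\]
\end{itemize}
An \emph{observer with one extra coordinate} is a full-order observer for the augmented system
\begin{equation}\label{aug}
\dot x=f(x),\qquad \dot w=0,\qquad\text{with output }(h(x),w),\qquad\text{on }A\times\{0\}\subset\R^{n+1}.
\end{equation}
\end{definition}

Condition (O1) says that $F$ is a copy of the dynamics plus an output injection, and (O2) normalizes $F$ at infinity. The second output of \eqref{aug} is known to be zero. An observer with one extra coordinate is thus a time-invariant system
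\[
(\dot{\hat x},\dot{\hat w})=F\big((\hat x,\hat w),(y,0)\big),\qquad(\hat x,\hat w)\in\R^n\times\R,
\]
for which $\hat x-x$ and $\hat w$ go to zero exponentially from every initial condition.

Such observers work beyond $A$ and tolerate noise, as shown in Appendix~\ref{app:robust}.

\begin{proposition}\label{prop:robust}
Let $F$ be a full-order observer.
\begin{enumerate}
\item If $x(t)$ is a solution of \eqref{sys} whose distance to $A$ tends to $0$, then $z(t)-x(t)$ tends to $0$ exponentially for every solution of $\dot z=F(z,h(x(t)))$.
\item There are $C,\mu>0$ such that, if $x(t)$ lies in $A$ and $\dot z=F(z,h(x(t))+\xi(t))$, then
$|z(t)-x(t)|\le Ce^{-\mu t}|z(0)-x(0)|+C\sup_{[0,t]}|\xi|$.
\end{enumerate}
\end{proposition}

In \cite{BAP}, convergence is required for the solutions which remain in a given set of interest. If this set is bounded, take for $A$ the union of the complete solutions contained in its closure. All the solutions of interest approach $A$, so they are covered by Proposition~\ref{prop:robust}.

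\medskip\noindent
\textbf{Our problem.} \emph{Find when \eqref{sys} has an observer with one extra coordinate, and when it has a full-order observer.}

\subsection{Necessary and sufficient conditions for an observer in the $x$-coordinates}

We say that \eqref{sys} is \emph{detectable on $A$} if the following two conditions hold.
\begin{itemize}
\item[(D1)] Two solutions in $A$ with the same output on $(-\infty,0]$ coincide.
\item[(D2)] For $x\in A$, the only solution of $\dot v=df(X(x,t))\,v$ which is bounded on $(-\infty,0]$ and satisfies $dh(X(x,t))\,v(t)=0$ there is $v=0$.
\end{itemize}
Condition (D1) is the backward distinguishability of \cite{AP}, restricted to $A$. Condition (D2) is a weak infinitesimal counterpart (compare \cite{And}). For a linear system and $A=\{0\}$, it is the usual detectability.

\begin{theorem}\label{thm:main}
Under Assumption $\mathbb F$, the following are equivalent.
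\begin{itemize}
\item[(a)] The system has an exponential observer of some dimension $m$, in some coordinates. That is, there are an open set $O\supset A$, a $C^1$ injective immersion $\tau^*:O\to\R^m$, a locally Lipschitz map $\varphi:\R^m\times\R^p\to\R^m$ and $C,\lambda>0$ such that
\begin{equation}\label{consist}
d\tau^*(x)f(x)=\varphi(\tau^*(x),h(x))\qquad\forall x\in O,
\end{equation}
and, for $x\in A$, the solutions of $\dot\xi=\varphi(\xi,h(X(x,t)))$ starting in $\tau^*(O)$ satisfy
\[
|\xi(t)-\tau^*(X(x,t))|\le Ce^{-\lambda t}|\xi(0)-\tau^*(x)|\qquad\forall t\ge0.
\]
\item[(b)] The system is detectable on $A$.
\item[(c)] The system has an observer with one extra coordinate.
\end{itemize}
If some $H_N$ is injective on $A$ and has rank $n$ at each point of $A$, then these properties hold and the rate in (c) can be prescribed arbitrarily.

For every $n\ge1$, there is a polynomial system with one output for which (b) holds, but (a) fails with $m=n$.
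\end{theorem}

Property (a) is an exponential version of the standing assumption of \cite{BAP}. The new content of the theorem lies in the dimension and the coordinates in (c).

For the second question, given a smooth function $V(x,z)$ and a vector $v$, we write
\[
DV(x,z;v)=\partial_xV(x,z)\,f(x)+\partial_zV(x,z)\,v .
\]

\begin{definition}\label{def:lyap}
A smooth function $V:\R^n\times\R^n\to\R$ is an \emph{observer Lyapunov function with rate} $\lambda>0$ if there are $c_0,C,R_0>0$ and a neighborhood $O$ of $A$ such that, for all $x\in A$:
\begin{itemize}
\item[(V1)] $V(x,x)=0$, and $V(x,z)\ge c_0|z-x|^2$ for all $z$;
\item[(V2)] $DV(x,z;f(z))\le-2\lambda V(x,z)+C|h(z)-h(x)|^2$ for all $z\in O$;
\item[(V3)] $\partial_xV(x,z)f(x)<0$ whenever $z\ne x$ and $\partial_zV(x,z)=0$;
\item[(V4)] $\partial_zV(x,z)\,z>0$ and $\partial_xV(x,z)f(x)\le C\,\partial_zV(x,z)\,z$ whenever $|z|\ge R_0$.
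\end{itemize}
\end{definition}

Condition (V2) is the familiar dissipation inequality for detectability \cite{SW,ART}, and (V4) is the counterpart of (O2). Condition (V3) is Artstein's \cite{Art}: where the correction has no effect on $V$, the function must decrease by itself. It is the condition one would write if the correction were allowed to depend on the unknown state $x$. The next theorem says that knowing only $h(x)$ costs nothing more.

\begin{theorem}\label{thm:lyap}
Let $n\ge2$ and let Assumption $\mathbb F$ hold. System \eqref{sys} has a full-order observer if and only if it has an observer Lyapunov function. If either exists with rate $\lambda$, the other exists with any rate $\lambda'\in(0,\lambda)$.
\end{theorem}

The necessity parts of both theorems are proved in Appendix~\ref{app:nec}. The implication (c)$\Rightarrow$(a) is obtained with $\tau^*(x)=(x,0)$. The sufficiency parts rest on two problems.

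\begin{problem}[Augmentation]\label{P1}
Given a system which is detectable on $A$, find an observer Lyapunov function for \eqref{aug}.
\end{problem}

\begin{problem}[Realization]\label{P2}
Given an observer Lyapunov function, find a full-order observer.
\end{problem}

We solve them in Sections~\ref{sec:P1} and~\ref{sec:P2}. System \eqref{aug} has dimension at least $2$ and inherits Assumption $\mathbb F$, so the two solutions together give (b)$\Rightarrow$(c). The last assertion of Theorem~\ref{thm:main} is proved in Section~\ref{sec:sharp}.

\section{About Problem \ref{P1}: Augmentation of a Lyapunov function}\label{sec:P1}

Detectability gives a function with properties (V1) and (V2). The proof is in Appendix~\ref{app:U}.

\begin{lemma}\label{lem:U}
If the system is detectable on $A$, there are $\lambda,c_0>0$ and a smooth function $U$ which satisfies (V2) and, for all $x,z\in\R^n$,
\[
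U(x,x)=0,\qquad U(x,z)\ge c_0|z-x|^2 .
\]
If some $H_N$ is injective on $A$ and has rank $n$ at each point of $A$, the system is detectable on $A$ and $\lambda$ can be chosen arbitrarily.
\end{lemma}

In general $U(x,\cdot)$ has many critical points, such as the local minima which trap a numerical inversion. One more coordinate removes them all. We take the neighborhood $O$ in (V2) bounded and put
\[
q(x,z)=\tfrac12(z-x)^\top\partial_z^2U(x,x)\,(z-x),\qquad \tilde U(x,z)=\zeta(z)U(x,z),
\]
where $\zeta$ is smooth, has compact support and equals $1$ near $\cl O$. Note that $q\ge c_0|z-x|^2$.

\begin{proposition}\label{prop:aug}
Let $0<\lambda'<\lambda$. For $k$ large enough,
\begin{equation}\label{V}
V(x,z,w)=q(x,z)+\big(w-k\tilde U(x,z)\big)^2
\end{equation}
is an observer Lyapunov function with rate $\lambda'$ for \eqref{aug}. Here $(x,0)$ is the state of the system and $(z,w)$ that of the observer.
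\end{proposition}

\begin{proof}
Let $x\in A$. Since $|\tilde U|\le C|z-x|$, we have $w^2\le CV$, and (V1) follows.

At a critical point in $(z,w)$, the equation $\partial_wV=0$ gives $w=k\tilde U$. Then $\partial_zV=\partial_zq$, so $z=x$ and $w=0$. Hence (V3) is void.

For (V4), write $V=q+w^2+S$. The function $S$ vanishes for large $z$, and $S$, $\partial_xS$, $\partial_zS$ and $w\partial_wS$ are $O(1+|w|)$. Thus $\partial_zV\,z+w\partial_wV\ge\min\{c_0,1\}(|z|^2+w^2)-C$, whereas $\partial_xV f=O(1+|z|^2+|w|)$.

It remains to check (V2) for $z\in O$. Let $e=h(z)-h(x)$, and let dots denote derivatives along $(f(x),f(z),0)$. Then
\[
\dot V+2\lambda'V=(\dot q+2\lambda'q)+2k^2U(\dot U+\lambda'U)-2kw(\dot U+2\lambda'U)+2\lambda'w^2 .
\]
The field $(f(x),f(z))$ is tangent to the diagonal, where $U$ vanishes to second order and $U-q$ to third order. So there are $C_1,C_2$, independent of $k$, such that
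\[
|\dot U+2\lambda'U|\le C_1U,\qquad \dot q+2\lambda'q\le-2(\lambda-\lambda')U+C_2U^{3/2}+C|e|^2 .
\]
By (V2) for $U$, the second term in the identity is at most $-2\lambda k^2U^2+Ck^2|e|^2$. The third is at most $\lambda k^2U^2+C_1^2w^2/\lambda$. Therefore
\[
\dot V+2\lambda'V\le-2(\lambda-\lambda')U+C_2U^{3/2}-\lambda k^2U^2+C(1+k^2)(|e|^2+w^2).
\]
The first three terms have a nonpositive sum when $8\lambda(\lambda-\lambda')k^2\ge C_2^2$. Finally, $|e|^2+w^2$ is the squared output error of \eqref{aug}.
\end{proof}

\begin{example}\label{ex:duffing}
System \eqref{duffing} is detectable on $A=\{\cE\le1\}$. Consider two solutions with the same past output. As $\cE$ is conserved, their first components differ by a constant $\alpha$, so their second components are equal. If $\alpha\neq0$, the equation for $\dot x_2$ gives $3x_1^2+3\alpha x_1+\alpha^2=1$ along one of them, and both are equilibria. But the three equilibria have the distinct outputs $-3/8$, $0$ and $-1/8$. This proves (D1).

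In (D2), $d\cE\,v$ is constant. Hence $v_1$ is constant, $v_2=0$ and $(1-3x_1^2)v_1=0$. No solution has $x_1\equiv\pm1/\sqrt3$, so $v=0$. By Theorem~\ref{thm:main}, the oscillator has an observer with state $(\hat x_1,\hat x_2,\hat w)$.
\end{example}

\section{About Problem \ref{P2}: From a Lyapunov function to an observer}\label{sec:P2}

In this section $n\ge2$, Assumption $\mathbb F$ holds, $V$ is an observer Lyapunov function with rate $\lambda$, and $0<\lambda'<\lambda$. Along two solutions in $A$ with the same past output, $V$ is bounded and satisfies $\dot V\le-2\lambda V$ on $(-\infty,0]$, so it vanishes. Thus (D1) holds and
\begin{equation}\label{inj}
H_N\text{ is injective on }A .
\end{equation}
In particular, $h$ is injective on the set of equilibria $E=\{x\in A:f(x)=0\}$. We write $\Gamma=\{(x,h(x)):x\in A\}$.

The difficulty is that the descent directions of $V(x,\cdot)$ depend on $x$. We first build a vector field which makes $V$ decrease outside a compact bad set. Near that set we insert thin layers which $z$ crosses at a known speed. During a crossing, one coordinate of $z$ serves as a clock. A second one filters the output and ends up displaced in a descent direction. The layers attached to different parts of the bad set are switched on in turn by the value of a function of $y$. This switching stops when $x$ is an equilibrium, so the first vector field must already handle that case.

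\subsection{A preliminary vector field}

\begin{lemma}\label{lem:G}
There are a smooth map $G$ satisfying (O1) and (O2) with $\Lambda\ge\lambda$, a neighborhood $\cN$ of $\Gamma$, and numbers $v_0>0$ and $R>2\max_A|x|$ with the following properties, where $x\in A$ and $\delta(x,z)=DV(x,z;G(z,h(x)))$.
\begin{itemize}
\item[(i)] If $V(x,z)\le v_0$, then $(z,h(x))\in\cN$ and $\delta(x,z)\le-2\lambda'V(x,z)$.
\item[(ii)] If $z\neq x$, then $\delta(x,z)<0$ in each of the four cases
\[
(z,h(x))\in\cl\cN,\qquad x\in E,\qquad\partial_zV(x,z)=0,\qquad|z|\ge R .
\]
\item[(iii)] $G(z,y)=-\Lambda z$ for $|z|\ge R$.
\end{itemize}
\end{lemma}

\begin{proof}
By (V1), the matrix $P(z)=\partial_z^2V(z,z)$ is positive definite for $z$ near $A$. For such $z$, and with the constant $C$ of (V2), let
\[
L(z,y)=f(z)-C\,P(z)^{-1}dh(z)^\top(h(z)-y).
\]
For $x\in A$ we have $\partial_zV(x,z)=(z-x)^\top P(x)+O(|z-x|^2)$. Therefore
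\[
DV(x,z;L(z,h(x)))=DV(x,z;f(z))-C|h(z)-h(x)|^2+O(|z-x|^3).
\]
This is at most $-2\lambda'V$ for $|z-x|\le r_0$, with some $r_0>0$. If $z\ne x$ and $(z,h(x))\in\Gamma$, then $L(z,h(x))=f(z)$, and the left side is negative by (V2). By compactness, it is negative whenever $z\ne x$ and $(z,h(x))$ lies in some bounded open neighborhood $\cN'$ of $\Gamma$.

Next, let $\Omega=\{|z|>R_1\}\cup\{|y|>R_1\}$, with $R_1>R_0$ so large that $\cl\Omega$ misses $\cl\cN'$. Take $\Lambda$ larger than $\lambda$ and than the constant in (V4). Then $DV(x,z;-\Lambda z)<0$ whenever $x\in A$ and $(z,h(x))\in\Omega$.

Finally, each $(z_0,y_0)\notin\Gamma$ has a bounded open neighborhood, with closure disjoint from $\Gamma$, and a vector $g$ such that $DV(x,z;g)<0$ whenever $x\in E$ and $(z,h(x))$ is in this neighborhood. If $y_0\notin h(E)$, the condition can be made void. If $y_0=h(x_0)$ with $x_0\in E$, then $z_0\ne x_0$, and (V3) gives $\partial_zV(x_0,z_0)\ne0$. We take $g=-\partial_zV(x_0,z_0)^\top$ and use the continuity of the inverse of $h|_E$.

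Finitely many of these neighborhoods cover the complement of $\cN'\cup\Omega$. Glue $L$, $-\Lambda z$ and the vectors $g$ by a subordinate partition of unity. The result $G$ equals $L$ near $\Gamma$ and $-\Lambda z$ outside a compact set. Choose $\cN$ with closure in $\cN'$ and such that $G=L$ on it. Then choose $v_0$ small and $R$ large. The case $x\in E$ of (ii) holds because $DV$ is affine in its last argument, and the case $\partial_zV=0$ is (V3).
\end{proof}

\subsection{Two tools}

The first tool will switch the layers. Its proof is in Appendix~\ref{app:theta}.

\begin{lemma}\label{lem:theta}
For every $T>0$ there is a polynomial $\theta:\R^p\to\R$ such that, for all $x\in A\setminus E$, the function $t\mapsto\theta(h(X(x,t)))$ is not constant on $[0,T/2]$.
\end{lemma}

The second tool says that a scalar filter can be displaced, in a short time, by any continuous function of the unknown state.

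\begin{lemma}\label{lem:filter}
Let $\chi^0,\chi^1$ be smooth compactly supported functions of $(y,c)\in\R^p\times\R^{n-2}$, with $\chi^1=1$ near $\supp\chi^0$. Let $\beta:A\to\R$ be continuous and let $\eta'>0$. For every small enough $\varepsilon>0$, there are smooth functions $\psi:\R\to\R^p$ and $\nu:\R\to\R$, with compact support in $(0,\varepsilon)$, with the following property. For all $x\in A$ and all $c$, the solutions of
\begin{equation}\label{filter}
\dot r=\chi^1(y,c)\,\big(\psi(t)\cdot y\big)\,r+\chi^0(y,c)\,\nu(t),\qquad y=h(X(x,t)),
\end{equation}
satisfy $r(\varepsilon)=e^{\alpha}r(0)+\tilde\beta$, where $\alpha$ and $\tilde\beta$ do not depend on $r(0)$ and
\[
|\alpha|+|\tilde\beta-\chi^0(h(x),c)\beta(x)|\le\eta' .
\]
\end{lemma}

\begin{proof}
The functions $x\mapsto e^{\xi\cdot H_N(x)}$, $\xi\in\R^{pN}$, span an algebra which contains the constants and, by \eqref{inj}, separates the points of $A$. By the Stone--Weierstrass theorem, we may assume that
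\[
\beta(x)=\sum_{j=1}^Jq_je^{\xi_j\cdot H_N(x)} .
\]
Let $\bar y(t)=\chi^1(y(t),c)\,y(t)$ and $\bar H=(\bar y(0),\dots,\bar y^{(N-1)}(0))$. Each derivative of $\bar y$ is bounded uniformly in $t$, $x$ and $c$. If $m\ge0$ is a smooth function with integral $1$ and compact support in $(0,\varepsilon)$, then
\[
\int(-1)^km^{(k)}\,\bar y\,dt=\int m\,\bar y^{(k)}dt=\bar y^{(k)}(0)+O(\varepsilon).
\]
So, on any subinterval of $(0,\varepsilon)$ and for any $\xi$, we can choose $\psi$, with $\nu=0$, so that $r$ is multiplied by $e^{\xi\cdot\bar H+O(\varepsilon)}$. With $\psi=0$ and $\nu=q_jm$, we add to $r$ the number $q_j\chi^0(h(x),c)+O(\varepsilon)$.

Split $(0,\varepsilon)$ into $3J$ intervals. For each $j$, multiply by $e^{-\xi_j\cdot\bar H}$, add $q_j\chi^0(h(x),c)$, and multiply by $e^{\xi_j\cdot\bar H}$. As $\varepsilon\to0$, the coefficients of the resulting affine map converge, uniformly in $x$ and $c$, to those of
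\[
r\mapsto r+\chi^0(h(x),c)\sum_jq_je^{\xi_j\cdot\bar H}.
\]
Wherever $\chi^0(h(x),c)\ne0$, we have $\bar H=H_N(x)$.
\end{proof}

The variable $r$ makes large excursions. To confine them, we identify $\R$ with $(-1,1)$ by the increasing diffeomorphism
\[
r(b)=\sinh\varrho(b),\qquad\varrho(b)=b\exp\frac1{1-b^2}.
\]
Then
\[
\partial_r=\frac{1}{\varrho'\cosh\varrho}\,\partial_b,\qquad r\partial_r=\frac{\tanh\varrho}{\varrho'}\,\partial_b .
\]
These two vector fields extend smoothly by zero outside $(-1,1)$. Indeed, $1/\varrho'$ vanishes to infinite order at $\pm1$. All derivatives of $1/\cosh\varrho$ and $\tanh\varrho$ are bounded, since $e^{-|\varrho|}$ decays faster than any power of $\exp(-1/(1-b^2))$. Note also that $(\alpha,\beta,b)\mapsto r^{-1}(e^\alpha r(b)+\beta)$ extends continuously to $\R^2\times[-1,1]$.

\subsection{Construction of the observer}\label{sec:constr}

The choices below are made in the order in which they appear.

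\paragraph{The bad set.}
Let $B_R$ be the closed ball of radius $R$, and let $M_1\ge1$ bound $|\partial_zV|$ on $A\times B_R$. By compactness there is $\kappa>0$ such that no point of the compact set
\[
\cB=\{(x,z)\in A\times B_R:\ V(x,z)\ge v_0,\ \delta(x,z)\ge-2\kappa\}
\]
is in any of the four cases of Lemma~\ref{lem:G}(ii). If $\cB$ is empty, we take $F=G$ and go directly to the end of Section~\ref{sec:conv}.

\paragraph{Boxes.}
Let $(x_0,z_0)\in\cB$. Choose a vector $g\ne0$ with $|g-G(z_0,h(x_0))|<\kappa/M_1$. Since $\partial_zV(x_0,z_0)\ne0$ and $n\ge2$, there is a vector $u$, not parallel to $g$, with $\partial_zV(x_0,z_0)u<0$. For $\rho>0$, take affine coordinates $(a,b,c)\in\R\times\R\times\R^{n-2}$ centered at $z_0$, in which $\partial_a=g$, $\partial_b=\rho u$, and the remaining basis vectors have length $\rho$. Put
\[
Q=\{|a|<\rho,\ |b|<1,\ |c|<1\},\qquad Q^\circ=\{|a|<\rho/4,\ |b|<1/2,\ |c|<1/2\}.
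\]
For $\rho$ small, there are open neighborhoods $Q^+$ of $\cl Q$, $Y$ of $h(x_0)$, and $W$ of $x_0$ in $A$, such that:
\begin{itemize}
\item $Q^+\times Y$ is bounded and disjoint from $\cN$, and on it $|z|<R$ and $|G-g|\le\kappa/M_1$;
\item $h(\cl W)\subset Y$ and $\cl W\cap E=\emptyset$;
\item $\partial_bV<0$ on $\cl W\times\cl Q$.
\end{itemize}
Let $W^\circ$ be an open neighborhood of $x_0$ in $A$ with closure in $W$. Finitely many of the sets $W^\circ\times Q^\circ$ cover $\cB$. We index the corresponding objects by $i=1,\dots,M$, and choose continuous functions $\beta_i:A\to[0,1]$ equal to $1$ on $W_i^\circ$ and supported in $W_i$.

\paragraph{Constants.}
Choose positive numbers $\gamma,M_2,d,K,s_0,T$ as follows.
\begin{itemize}
\item For all $i$, $\partial_bV\le-\gamma$ on $\cl W_i\times\cl Q_i$, and $|\rho_iu_i|\le M_2$.
\item If $S_1\subset A$ and $S_2\subset\R^n$ have diameter at most $d$ and $S_1\times S_2$ meets $\cB$, then $S_1\times S_2$ lies in one of the sets $W_i^\circ\times Q_i^\circ$. (This is a Lebesgue number.)
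\item $K$ bounds $|f(x)|$, $|v|$ and $|DV(x,z;v)|$ for $(x,z)\in A\times B_R$ and $|v-G(z,h(x))|\le\kappa/M_1$.
\item $r^{-1}(r(b)+1)-b\ge s_0$ for $|b|\le1/2$, and $M_2s_0\le d/3$.
\item $2KT\le d/3$ and $(2K+\kappa)T\le\gamma s_0$.
\end{itemize}

\paragraph{Switching by the output.}
Take $\theta$ from Lemma~\ref{lem:theta}. The compact set $\bigcup_i\cl W_i$ misses $E$. So there is $\ell>0$ such that, for $x$ in this set, $\theta(h(X(x,t)))$ covers an interval of length $\ell$ as $t$ ranges over $[0,T/2]$. Put
\[
Z_i=\frac{i\ell}{M}+\ell\Z,\qquad I_i=\Big\{s\in\R:\operatorname{dist}(s,Z_i)<\frac{\ell}{3M}\Big\},\qquad Y_i^0=h(\cl W_i)\cap\theta^{-1}(Z_i).
\]
Choose smooth functions $\chi_i^0,\chi_i^1,\chi_i^2:\R^p\to[0,1]$ with compact support in $Y_i\cap\theta^{-1}(I_i)$. We ask that $\chi_i^0=1$ near $Y_i^0$, that $\chi_i^1=1$ near $\supp\chi_i^0$, and that $\chi_i^2=1$ near $\supp\chi_i^1$. Functions with different indices $i$ have disjoint supports.

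Let $\zeta_i:\R^n\to[0,1]$ be smooth, equal to $1$ near $\cl Q_i$ and supported in $Q_i^+$. Define
\[
\tilde G(z,y)=G(z,y)+\sum_{i=1}^M\chi_i^2(y)\,\zeta_i(z)\,\big(g_i-G(z,y)\big).
\]
Then $|\tilde G-G|\le\kappa/M_1$, and $\tilde G=g_i$ when $z\in\cl Q_i$ and $\chi_i^2(y)=1$.

The outputs of the solutions in $A$ have bounded speed. We can therefore fix $\sigma>0$, smaller than $T/8$ and than every $\rho_i/8$, such that any such output satisfies the following on any time interval of length $3\sigma$:
\begin{equation}\label{sigma}
\begin{array}{l}
\text{if it meets }Y_i^0,\text{ then }\chi_i^0(y)=1\text{ throughout};\\[2pt]
\text{if it meets }\supp\chi_i^1,\text{ then }\chi_i^2(y)=1\text{ throughout}.
\end{array}
\end{equation}
Then fix $\eta>0$ with
\begin{equation}\label{eta}
2T\eta/\sigma\le\tfrac13\min\{d,\kappa T\}.
\end{equation}

\paragraph{Layers.}
Let $\omega^0,\omega^1:\R^{n-2}\to[0,1]$ be smooth and supported in $\{|c|<1\}$, with $\omega^0=1$ for $|c|\le1/2$ and $\omega^1=1$ near $\supp\omega^0$. (For $n=2$, both equal $1$.) Apply Lemma~\ref{lem:filter} to $\chi_i^0\omega^0$, $\chi_i^1\omega^1$ and $\beta_i$, with a tolerance $\eta'$ and a common $\varepsilon\le\sigma/6$ to be fixed in \eqref{passage}. This gives functions $\psi_i$ and $\nu_i$.

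The observer $F$ is obtained as follows. For each $i$ and each integer $j$ with $|j\sigma|\le\rho_i/2$, we add to $\tilde G$, on the layer $\{z\in Q_i:\ j\sigma<a<j\sigma+\varepsilon\}$, the vector field
\begin{equation}\label{layer}
\Big[\chi_i^1(y)\,\omega^1(c)\,\big(\psi_i(a-j\sigma)\cdot y\big)\,r+\chi_i^0(y)\,\omega^0(c)\,\nu_i(a-j\sigma)\Big]\,\partial_r ,\qquad r=r(b).
\end{equation}
Extended by zero, this field is smooth. Thus $F$ is smooth and differs from $G$ only in the sets $Q_i^+\times Y_i$. It satisfies (O1) and (O2), it equals $G$ on $\cN$, and it equals $-\Lambda z$ for $|z|\ge R$.

\subsection{Proof of convergence}\label{sec:conv}

Let $x(t)$ be a solution in $A$ with output $y(t)$, and let $\dot z=F(z,y(t))$. The ball $B_R$ is forward invariant. We first assume that $z(0)\in B_R$, and write $V(t)=V(x(t),z(t))$.

\paragraph{Passages.}
A \emph{passage} of index $i$ is an interval $[t_0,t_0+\varepsilon]$, with $t_0\ge0$, such that:
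\begin{itemize}
\item $z(t_0)\in Q_i$ and $a(t_0)\in\sigma\Z\cap[-\rho_i/2,\rho_i/2]$;
\item $y(t)\in\supp\chi_i^1$ for some $t$ in the interval.
\end{itemize}
By \eqref{sigma}, we then have $\chi_i^2(y)=1$ on $[t_0,t_0+2\sigma]$, so no other index acts. In $Q_i$ the observer satisfies $\dot a=1$ and $\dot c=0$, and its $b$-component vanishes at $b=\pm1$. Hence $z$ stays in $Q_i$ on that interval. It follows that the starting times of two passages differ by at least $\sigma$.

Call a time $t\ge\varepsilon$ \emph{free} if it is not interior to a passage. At a free time the terms \eqref{layer} vanish. Indeed, if one of them is nonzero at a time $t\ge\varepsilon$, the same argument, run backward to the face $a=j\sigma$, shows that $t$ is interior to a passage. So $F=\tilde G$ at free times, and there
\begin{equation}\label{free}
|\dot z|\le K,\qquad\dot V\le K,\qquad\text{and}\quad\dot V\le-\kappa\ \text{ if }V\ge v_0\text{ and }(x,z)\notin\cB .
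\end{equation}

During a passage, $r(b)$ obeys \eqref{filter}. Define the \emph{step} of the passage by
\[
s=r^{-1}\Big(r(b)+\chi_i^0(y)\,\omega^0(c)\,\beta_i(x)\Big)-b\ \ge0,
\]
where all quantities are evaluated at $t_0$. By Lemma~\ref{lem:filter}, the pair $(x,z)$ at time $t_0+\varepsilon$ is close to $(x(t_0),z(t_0)+s\rho_iu_i)$. The distance tends to $0$ with $\eta'$ and $\varepsilon$, uniformly over all passages of all solutions. If $s>0$, then $x(t_0)\in W_i$, so $\partial_bV\le-\gamma$ along the segment from $z(t_0)$ to $z(t_0)+s\rho_iu_i$. We fix $\eta'$, and then $\varepsilon$, so small that every passage satisfies
\begin{equation}\label{passage}
|z(t_0+\varepsilon)-z(t_0)|\le M_2s+\eta,\qquad V(t_0+\varepsilon)-V(t_0)\le-\gamma s+\eta .
\end{equation}

\paragraph{Decrease of $V$.}
Let $t_1$ and $t_2\in[t_1+T,t_1+T+\varepsilon]$ be free times, and assume that $V\ge v_0$ on $[t_1,t_2]$. We claim that
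\begin{equation}\label{decrease}
V(t_2)\le V(t_1)-\kappa T/3 .
\end{equation}
The interval has length at most $2T$ and contains at most $2T/\sigma$ passages. Their total length is at most $T/3$. By \eqref{eta}, the errors $\eta$ in \eqref{passage} add up to at most $\min\{d,\kappa T\}/3$. Let $S$ be the sum of the steps.

If $S\ge s_0$, then \eqref{free} and \eqref{passage} give
\[
V(t_2)-V(t_1)\le2KT-\gamma s_0+\kappa T/3\le-2\kappa T/3 .
\]

Now let $S<s_0$. Let $S_1=x([t_1,t_2])$, and let $S_2$ be the set of values of $z$ at the free times in $[t_1,t_2]$. Both have diameter at most $2KT+M_2s_0+d/3\le d$. We show that $S_1\times S_2$ does not meet $\cB$.

Otherwise it lies in some $W_i^\circ\times Q_i^\circ$. By the choice of $\ell$, there is $t^*\in[t_1,t_1+T/2]$ with $\theta(y(t^*))\in Z_i$. Then $y(t^*)\in Y_i^0$, so $\chi_i^0(y)=\chi_i^1(y)=\chi_i^2(y)=1$ on $[t^*,t^*+3\sigma]$. Take a free time in $[t^*,t^*+\varepsilon]$. At this time $z\in Q_i^\circ$, and from then on $\dot a=1$. Within a time $\sigma$, the coordinate $a$ reaches a multiple of $\sigma$ of modulus at most $\rho_i/2$, and a passage of index $i$ starts. This passage is contained in $[t_1,t_2]$. Its starting time is free, so at that time $(x,z)\in W_i^\circ\times Q_i^\circ$ and $\chi_i^0\omega^0\beta_i=1$. Its step is therefore at least $s_0$, which contradicts $S<s_0$.

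Hence $\dot V\le-\kappa$ at all free times in $[t_1,t_2]$, and
\[
V(t_2)-V(t_1)\le-2\kappa T/3+\kappa T/3 .
\]
This proves \eqref{decrease}.

\paragraph{End of the proof.}
Every interval of length $\varepsilon$ in $[\varepsilon,\infty)$ contains a free time, so \eqref{decrease} can be iterated. Since $V$ is bounded on $A\times B_R$, it reaches the level $v_0$ within a time which does not depend on the initial conditions. (If $\cB$ is empty, this follows from $\dot V\le-2\kappa$.) From then on, Lemma~\ref{lem:G}(i) shows that $F=G$ and $\dot V\le-2\lambda'V$.

On $A\times B_R$ we have $c_0|z-x|^2\le V\le C|z-x|^2$. So (O3) holds with rate $\lambda'$ if $V(0)\le v_0$. It also holds if $V(0)>v_0$, because $|z(0)-x(0)|$ is then bounded from below.

Finally, if $|z(0)|>R$, then $z(t)=e^{-\Lambda t}z(0)$ until the time $t_R$ at which $|z|=R$. We have $e^{\lambda't_R}\le|z(0)|/R$ and $|z(0)|\le2|z(0)-x(0)|$, which gives (O3) again. This solves Problem~\ref{P2} and proves the sufficiency part of Theorem~\ref{thm:lyap}. \qed

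\begin{corollary}
Let $n\ge2$ and let Assumption $\mathbb F$ hold. Suppose that there are a positive definite matrix $P$ and $\lambda,C>0$ such that, for $x\in A$ and $z$ in a neighborhood of $A$,
\[
(z-x)^\top P\,(f(z)-f(x))\le-\lambda(z-x)^\top P(z-x)+C|h(z)-h(x)|^2 .
\]
Then the system has a full-order observer, whatever the shape of the level sets of $h$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:lyap} to $V=(z-x)^\top P(z-x)$.
\end{proof}

\begin{remark}
It is shown in \cite{SP1} that the level sets of $h$ must be geodesically convex if an observer has infinite gain margin with respect to a Riemannian distance. There is no conflict with the corollary. Our observer has no such margin, and $V$ decreases along its solutions only in the sense of \eqref{decrease}.
\end{remark}

\section{About the need for an extra coordinate}\label{sec:sharp}

In dimension $n$, the values which an observer must take on a level set of $h$ can force it to have a spurious equilibrium.

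\begin{lemma}\label{lem:degree}
Let $x_0\in A$ be an equilibrium, and let $D$ be an open set with $\cl D\subset A$ and $x_0\notin D$. Assume that $h=h(x_0)$ and $f\ne0$ on $\partial D$, and that the Brouwer degree $\deg(f,D,0)$ is not zero. Let $\tau^*$ be a $C^1$ injective immersion of a neighborhood of $A$ into $\R^n$, and let $\varphi$ be a continuous map satisfying \eqref{consist} on $\partial D$. Then $\dot\xi=\varphi(\xi,h(x_0))$ has a constant solution in $\tau^*(A)$ different from $\tau^*(x_0)$.
\end{lemma}

\begin{proof}
The continuous vector field $x\mapsto d\tau^*(x)^{-1}\varphi(\tau^*(x),h(x_0))$ equals $f$ on $\partial D$. It therefore vanishes at some $x_*\in D$, and $\xi\equiv\tau^*(x_*)$ is the required solution.
\end{proof}

The next proposition completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}
Let $n\ge1$ and $1\le\mu_1<\dots<\mu_n<2$. The system
\[
\dot x_j=\mu_j(x_j-x_j^3),\qquad y=x_1^2(x_1-1)^2+\sum_{j=2}^nx_j^2+\frac1{20}\sum_{j=1}^n3^{-j}x_j
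\]
is detectable on $A=[-1,1]^n$, but property (a) fails for $m=n$.
\end{proposition}

\begin{proof}
The equilibria are the points of $\{-1,0,1\}^n$. On them, $h$ is an integer plus the linear term, which has modulus less than $1/40$. By uniqueness of balanced ternary expansions, $h$ separates the equilibria.

Along a solution in $A$, each coordinate is either constant equal to $\pm1$, or of the form
\[
x_j(t)=k_je^{\mu_jt}\big(1+k_j^2e^{2\mu_jt}\big)^{-1/2},\qquad k_j\in\R .
\]
Let $J$ be the set of indices of the second kind, and let $x^-$ be the limit of the solution as $t\to-\infty$. Then
\[
y(t)=h(x^-)+\frac1{20}\sum_{j\in J}3^{-j}k_je^{\mu_jt}+O(e^{2t})\qquad\text{as }t\to-\infty .
\]
So the past output determines $x^-$, hence $J$, and then the $k_j$. This is (D1).

In (D2), for $j\notin J$ we have $v_j(t)=e^{-2\mu_jt}v_j(0)$, which is bounded in the past only if it is zero. For $j\in J$ we have $v_j=k_j'\,\partial x_j/\partial k_j$ for some constant $k_j'$. Thus
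\[
dh\,v=\frac1{20}\sum_{j\in J}3^{-j}k_j'e^{\mu_jt}+O(e^{2t}),
\]
and $dh\,v=0$ forces $v=0$.

Take $x_0=(1,0,\dots,0)$, so that $h(x_0)=1/60$, and let
\[
D=\{x\in(-1,1)^n:\ x_1<1/2,\ h(x)<1/60\}.
\]
We have $h\ge1/16-1/40>1/60$ on $A\cap\{x_1=1/2\}$ and on $\partial A\cap\{x_1\le1/2\}$. Hence $h=1/60$ on $\partial D$. The only zero of $f$ in $\cl D$ is the origin, which lies in $D$ and has index $1$. By Lemma~\ref{lem:degree}, property (a) cannot hold with $m=n$.
\end{proof}

For recurrent dynamics, the obstruction remains even if we drop \eqref{consist} and ask only for convergence.

\begin{example}[Continuation of Example~\ref{ex:duffing}]
Let $\varphi:\R^2\times\R\to\R^2$ be continuous, and let $\tau^*$ be a $C^1$ injective immersion of a neighborhood of $A$ into $\R^2$, for instance the identity. Suppose that, for every solution of \eqref{duffing} in $A$, the solutions of $\dot\xi=\varphi(\xi,y(t))$ are forward complete and satisfy $\xi(t)-\tau^*(x(t))\to0$.

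If $x(\cdot)$ has period $T$, letting $k\to\infty$ in
\[
\xi(kT+t)-\xi(kT)=\int_0^t\varphi(\xi(kT+s),y(s))\,ds
\]
gives \eqref{consist} on its orbit. Periodic orbits are dense in $A$, so \eqref{consist} holds on $A$.

Now take $x_0=(1,0)$ and $D=\{x_1<0,\ h(x)<-1/8\}$. We have $h\ge0$ on the line $x_1=0$, so $h=-1/8=h(x_0)$ on $\partial D$. On $\cl D$ we have $x_1\ge-2$, hence $\cE\le1/8$, and so $\cl D\subset A$. The only zero of $f$ in $\cl D$ is the center $(-1,0)$, which lies in $D$ and has index $1$. Lemma~\ref{lem:degree} yields a solution which does not converge, a contradiction. Thus three states are sufficient for \eqref{duffing}, and two are not.
\end{example}

\section{Conclusion}

For analytic systems and for differentially observable ones, an exponential observer on a compact invariant set can always be written in the given coordinates with one additional state, and this number cannot be lowered in general. The additional state removes the critical points of a Lyapunov function. Once they are gone, the fact that the correction sees only the output is no longer an obstacle.

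These are existence results. The vector field of Section~\ref{sec:constr} has large gains and fine oscillations, and we have no useful bound on the constants in (O3) or in Proposition~\ref{prop:robust}. We do not propose it as a practical design. Finding well conditioned observers of the same dimension, for instance from the function \eqref{V}, remains to be done. We also do not know whether Assumption $\mathbb F$ can be dropped for smooth systems, and we have not treated systems with inputs.

\appendix

\section{Proof of Proposition \ref{prop:robust}}\label{app:robust}

Let $Z(t;x,z)$ be the solution of $\dot Z=F(Z,h(X(x,t)))$ starting at $z$. Choose $T$ with $Ce^{-\lambda T}\le1/4$ in (O3), and put $\Phi(x,z)=Z(T;x,z)-X(x,T)$. By (O1), $\Phi(x,x)=0$ for $x$ near $A$. Hence $\Phi(x,z)=\Psi(x,z)(z-x)$ for such $x$, where the matrix $\Psi$ is continuous.

Let $x'\in A$ be close to $x$ and let $z'=x'+z-x$. Then $|\Psi(x',z')(z-x)|\le|z-x|/4$. By uniform continuity, $|\Phi(x,z)|\le|z-x|/2$ for $z$ in a given ball and $x$ close enough to $A$. By (O2), the state of the observer is bounded. So, along a solution approaching $A$, the error is eventually halved on each interval of length $T$. Gronwall's lemma controls it in between. This proves the first assertion.

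By (O2), $F$ is globally Lipschitz. Over a time at most $T$, the noise therefore changes $z$ by at most $C\sup|\xi|$. The errors $e_k=|z(kT)-x(kT)|$ satisfy $e_{k+1}\le e_k/4+C\sup_{[0,(k+1)T]}|\xi|$, and the second assertion follows. \qed

\section{Proofs of necessity}\label{app:nec}

\paragraph{(a) implies (b) in Theorem \ref{thm:main}.}
Let $x_a,x_b\in A$ have the same past output, and let $s<0$. By \eqref{consist}, $\tau^*(X(x_b,t))$ solves on $[s,0]$ the observer equation driven by the output of $x_a$. Hence
\[
|\tau^*(x_b)-\tau^*(x_a)|\le Ce^{\lambda s}\operatorname{diam}\tau^*(A).
\]
Letting $s\to-\infty$ gives $x_a=x_b$, which is (D1).

Let $x$ and $v$ be as in (D2), and fix $s<0$. Consider the solution of \eqref{sys} which equals $X(x,s)+\epsilon v(s)$ at time $s$. On $[s,0]$, its output differs from that of $x$ by $o(\epsilon)$. By \eqref{consist} and Gronwall's lemma, its image by $\tau^*$ differs by $o(\epsilon)$ from the observer solution which starts at the same point and is driven by the output of $x$. Apply the estimate in (a) to the latter, divide by $\epsilon$ and let $\epsilon\to0$. We get
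\[
|d\tau^*(x)v(0)|\le Ce^{\lambda s}\,|d\tau^*(X(x,s))\,v(s)| .
\]
The right side tends to $0$ as $s\to-\infty$, so $v(0)=0$. \qed

\paragraph{Necessity in Theorem \ref{thm:lyap}.}
Let $F$ be a full-order observer with rate $\lambda$, and let $0<\lambda'<\lambda$. With $Z$ as in Appendix~\ref{app:robust}, define the smooth function
\[
V(x,z)=\int_0^Te^{2\lambda't}\,|Z(t;x,z)-X(x,t)|^2\,dt .
\]
For $x\in A$, $X(x,\cdot)$ is itself a solution of the observer equation, and $F$ is globally Lipschitz. So (V1) follows from Gronwall's lemma. For $T$ large, (O3) gives
\begin{align*}
DV(x,z;F(z,h(x)))&=-2\lambda'V+e^{2\lambda'T}|Z(T;x,z)-X(x,T)|^2-|z-x|^2\\
&\le-2\lambda'V-\tfrac12|z-x|^2 .
\end{align*}
This implies (V3). For $z$ near $A$, (O1) gives $|F(z,h(x))-f(z)|\le C|h(z)-h(x)|$, and we have $|\partial_zV|\le C|z-x|$. Young's inequality yields (V2) with rate $\lambda'$. For large $z$, we have $Z=e^{-\Lambda t}z$ on $[0,T]$. Then $V$ is a positive constant times $|z|^2$ plus an affine function of $z$ with coefficients smooth in $x$, and (V4) follows. \qed

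\section{Proof of Lemma \ref{lem:U}}\label{app:U}

For a pair $(x,z)$, put $\Delta(t)=X(z,t)-X(x,t)$ and $e(t)=h(X(z,t))-h(X(x,t))$.

We first show that there are $T_0$, $C_0$ and a neighborhood $O_0$ of $A$ such that each pair in $A\times O_0$ satisfies
\begin{equation}\label{alt}
\max_{[-T_0,0]}|\Delta|\ge2|\Delta(0)|\qquad\text{or}\qquad|\Delta(0)|^2\le C_0\int_{-T_0}^0|e|^2 .
\end{equation}
If not, there are pairs $(x_k,z_k)$, with $x_k\in A$ and $\operatorname{dist}(z_k,A)\le1/k$, for which both inequalities fail with $T_0=C_0=k$. We may assume that they converge to $(x,z)\in A\times A$. If $z\ne x$, the limit contradicts (D1). If $z=x$, a subsequence of $\Delta_k/|\Delta_k(0)|$ converges locally uniformly to a solution $v$ of the variational equation. It satisfies $|v(0)|=1$, and $|v|\le2$ and $dh\,v=0$ on $(-\infty,0]$. This contradicts (D2).

Let $T=kT_0$, and let $O$ be a neighborhood of $A$ with $X(O,t)\subset O_0$ for $t\in[-T,0]$. Take $(x,z)\in A\times O$ with $z\ne x$. Starting from $t_0=0$, apply \eqref{alt} at time $t_j$ as long as $t_j>-T+T_0$. If the second alternative holds at some stage, then $|\Delta(0)|^2\le|\Delta(t_j)|^2\le C_0\int_{-T}^0|e|^2$. Otherwise, each stage gives $t_{j+1}\in[t_j-T_0,t_j]$ with $|\Delta(t_{j+1})|\ge2|\Delta(t_j)|$. Since $\Delta$ is bounded on $[-T,0]$, the process then reaches $(-T,-T+T_0]$, and it takes at least $k-1$ stages. If $L_0$ is a Lipschitz constant of $f$, we get $|\Delta(-T)|\ge e^{-L_0T_0}2^{k-1}|\Delta(0)|$. For $k$ large, we thus have $\lambda>0$ such that
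\begin{equation}\label{horizon}
|\Delta(0)|^2\le e^{-2\lambda T}|\Delta(-T)|^2+C_0\int_{-T}^0|e|^2\qquad\text{on }A\times O .
\end{equation}

Suppose now that $H_N$ is injective and of rank $n$ on $A$. Then the conclusions of (D1) and (D2) follow from the output on $[-1,0]$ alone, without any boundedness condition. The same compactness argument gives the second inequality of \eqref{alt} with $T_0=1$. So \eqref{horizon} holds with $T=1$ and any $\lambda$.

Put $C_1=C_0e^{2\lambda T}$ and
\[
U(x,z)=\int_{-T}^0e^{2\lambda t}\Big(|\Delta(t)|^2+C_1(T+t)|e(t)|^2\Big)dt .
\]
This function is smooth and vanishes on the diagonal. Its lower bound follows from $|\Delta(t)|\ge e^{L_0t}|z-x|$ for $t\le0$. Integration by parts gives
\[
DU(x,z;f(z))+2\lambda U=|\Delta(0)|^2-e^{-2\lambda T}|\Delta(-T)|^2-C_1\int_{-T}^0e^{2\lambda t}|e|^2\,dt+C_1T|e(0)|^2 .
\]
By \eqref{horizon}, the right side is at most $C_1T|h(z)-h(x)|^2$ on $A\times O$. \qed

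\section{Proof of Lemma \ref{lem:theta}}\label{app:theta}

Let $\mathcal P$ be the space of polynomials of degree at most $n+1$ on $\R^p$. Fix rational times $t_0<\dots<t_{n+1}$ in $[0,T/2]$. Let $\Omega$ be the open set of the $x\in\R^n$ for which the $n+2$ points $h(X(x,t_k))$ are distinct. Elements of $\mathcal P$ can take arbitrary values at $n+2$ distinct points. Hence the pairs $(x,\theta)\in\Omega\times\mathcal P$ for which $\theta$ takes the same value at all these points form a submanifold of codimension $n+1$. Its dimension is $\dim\mathcal P-1$, so its projection on $\mathcal P$ has measure zero. There are countably many choices of times, and we pick $\theta$ outside all the corresponding projections.

Let $x\in A\setminus E$. If the output of $x$ were constant on $[0,T/2]$, so would be $H_N(X(x,t))$, and $x$ would be an equilibrium by \eqref{inj}. The output therefore takes infinitely many values at rational times in $[0,T/2]$. So $x$ belongs to one of the sets $\Omega$, and $\theta$ is not constant along its output. \qed

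\end{document}
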